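\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cs}{{\operatorname{cs}}}
\newcommand{\smpr}{{\operatorname{sp}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
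\DeclareMathOperator{\Bl}{Bl}

\title[Wall crossing and the Bittner presentation]
{Wall crossing and the Bittner presentation for Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bergh's theorem that, in characteristic zero,
the Grothendieck group of Deligne--Mumford stacks is presented by smooth,
proper stacks and stacky blow-up relations.
The proof uses resolution of singularities and quotients by tori.
It needs neither weak factorization for varieties nor destackification.
\end{abstract}

\maketitle

\section{Introduction}
We work over an arbitrary field $k$ of characteristic zero,
and only with algebraic stacks of finite presentation over it.

Bittner \cite{bittner} showed that the Grothendieck group of varieties is
presented by smooth, proper varieties and blow-up relations.
Bergh \cite{bergh} proved the analogue for Deligne--Mumford stacks,
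where root constructions must be allowed along with blow-ups.
His theorem is what allows the categorical measure to be extended
to stacks in \cite{bgll}.

Bergh deduces the presentation from a weak factorization theorem for stacks.
Such a theorem was also proved by Harper \cite{harper},
whose argument was later simplified by Bergh--Rydh \cite{br}.
On top of resolution of singularities, these proofs rely on two difficult results.
One is functorial destackification \cite{destack},
which reduces the problem to representable morphisms.
The other is weak factorization for varieties \cite{wlo03,akmw},
in an equivariant or functorial form.

The proof given here uses neither.
It has long been known that variation of torus quotients quickly factors a
birational map of varieties into \emph{weighted} blow-ups and blow-downs
\cite{wlo00,hk}.
The hard part of weak factorization is to get rid of the weights.
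Our main observation is that this part becomes easy once root constructions
are permitted.
A weighted blow-up and the ordinary blow-up of its center are two quotients of
one explicit smooth $\Gm^2$-stack, and crossing the walls between them involves
only smaller weights and a single root construction.
Destackification is not needed either, since the torus quotient construction
applies directly to non-representable morphisms.

\subsection{Main results}
The group $\K_0(\DM_k)$ has a generator $\{S\}$ for each isomorphism class of
Deligne--Mumford stacks, and a \emph{scissors relation}
$\{S\}=\{Z\}+\{S\setminus Z\}$ for each closed substack $Z\subset S$.

A \emph{stacky blow-up} $\widetilde X\to X$ with center $Z$ is the blow-up in $Z$,
followed by a root construction of some order $\geq 1$ along the exceptional divisor.
Its exceptional divisor $E$ is the universal root.
The group $\K_0(\DM^\smpr_k)$ has a generator $\cl X$ for each isomorphism class
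of smooth, proper Deligne--Mumford stacks, and the relations
\begin{equation}
\label{eq-blow-up}
\cl{\widetilde X}-\cl E=\cl X-\cl Z,\qquad \cl\emptyset=0
\end{equation}
for stacky blow-ups in smooth centers.
Taking $Z$ to be a union of components shows that $\cl{-}$ is additive on
disjoint unions.
The product of stacks makes both groups into rings.

\begin{theorem}[{Bittner presentation, \cite[Theorem~1.1]{bergh}}]
\label{t-main}
The ring homomorphism
\[
\varphi\colon \K_0(\DM^\smpr_k)\to \K_0(\DM_k),\qquad \cl X\mapsto\{X\},
\]
is bijective.
\end{theorem}

Let us call a connected, smooth, proper Deligne--Mumford stack a \emph{model}.
Its generic stabilizer is arbitrary.
A \emph{birational map} is given by an isomorphism between dense open substacks.
We say that a birational map of models \emph{factors} if it is a composition of
stacky blow-ups in smooth, nowhere dense centers and inverses of such.
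We obtain Theorem~\ref{t-main} from a direct proof of the following statement.

\begin{theorem}[Weak factorization]
\label{t-factor}
Every birational map between models factors.
\end{theorem}

\begin{remark}
The factorization theorems in \cite{bergh,harper} also keep track of a prescribed
open substack and of a normal crossings boundary.
We do not reprove these refinements.
They are not needed for Theorem~\ref{t-main}, because we deduce it by induction
on the dimension, in the manner of Larsen--Lunts \cite{ll},
and not by inclusion and exclusion on a boundary.
\end{remark}

\begin{remark}
Several of the ideas used below are due to others.
That crossing a wall amounts to a weighted blow-up and blow-down
(Proposition~\ref{p-wall}) is classical;
see Thaddeus \cite{thaddeus} and Dolgachev--Hu \cite{dh},
and \cite{atw,qr} for weighted blow-ups as stacks.
The idea of realizing a birational map by a torus action and resolving the total
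space is W{\l}odarczyk's \cite{wlo00}, building on work of Morelli.
Our version is modeled on that of Hu--Keel \cite{hk};
see also \cite{hu} for quotient singularities and \cite{wlo23} for the Cox ring
of a morphism.
Lemma~\ref{l-faithful} is due to Reichstein--Youssin \cite[Theorem~4.1]{ry};
see also \cite{br}.

The reduction of weights in the proof of Proposition~\ref{p-weights} is,
as far as I know, new.
However, an unpublished proof of weak factorization by Rydh, which adapts
W{\l}odarczyk's methods, is reported in \cite[Remark~1.3]{bergh}.
I have not seen it, and there may be some overlap.
\end{remark}

\subsection{Preliminaries}
\label{s-prelim}
Besides basic geometric invariant theory and Serre's criterion for affineness,
we use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item
\label{P-res}
\emph{Resolution.}
On an integral algebraic stack there is a coherent ideal, trivial on the smooth
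locus, whose blow-up is smooth.
Given a dense open $U$ in a smooth stack, a sequence of blow-ups in smooth centers
disjoint from $U$ turns the complement of $U$ into a simple normal crossings divisor.
\item
\label{P-coarse}
\emph{Coarse spaces.}
A separated Deligne--Mumford stack $S$ has a coarse space $S_\cs$.
The morphism $S\to S_\cs$ is proper and quasi-finite, push-forward along it is
exact on quasi-coherent sheaves, and every line bundle on $S$ has a positive power
which descends.
\'Etale locally on $S_\cs$ near a geometric point, $S$ is the quotient of an affine
scheme by the stabilizer of that point \cite{km}, \cite[Section~2]{av}.
\item
\label{P-chow}
\emph{Chow's lemma.}
A representable projective morphism of separated Deligne--Mumford stacks induces a
projective morphism of coarse spaces.
The coarse space of a model becomes projective after a sequence of blow-ups in
smooth, nowhere dense centers \cite[Lemma~4.2, Theorem~4.3]{choudhury}.
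\end{enumerate}
Here \ref{P-res} is Hironaka's theorem.
It holds for stacks because the algorithms commute with smooth morphisms
\cite[Theorems~3.35 and~3.36]{kollar}.
A single ideal suffices for the usual reason:
if $b$ is the blow-up in $I$, then following it by the blow-up in an ideal $J$
gives the blow-up in $I\cdot b_*(I^nJ)$ for $n\gg0$.

If $X_1$ and $X_2$ are models with birational morphisms to a model $X$,
we write $X_1\sim X_2$ when the induced birational map between them factors.

\subsection{Outline}
Section~\ref{s-weighted} shows that weighted blow-ups factor.
Theorem~\ref{t-factor} is proved in Section~\ref{s-weak},
and Theorem~\ref{t-main} in Section~\ref{s-bittner}.

\section{Weighted blow-ups}
\label{s-weighted}
In this section, we describe wall crossing for torus quotients and use it to
factor weighted blow-ups.

\begin{definition}
Let $X$ be a model, and let $T$ be a split torus with character lattice $M$.
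A \emph{cobordism} over $X$ is a $T$-stack $C=\Spec_X R$, where
\[
R=\bigoplus_{m\in M}R_m\ \subset\ \OO_X[M]=\bigoplus_{m\in M}\OO_X\chi^m
\]
is a graded quasi-coherent $\OO_X$-subalgebra of finite type such that
$X\times T\to C$ is an open immersion.
\end{definition}

Note that $R_0=\OO_X$ and that $C$ is integral.
For a point $c\in C$, the degrees $m$ such that $R_m$ does not vanish at $c$
form a monoid.
Let $\sigma(c)\subset M_\QQ$ be the cone it spans.
For $\theta\in M_\QQ$, put
\[
C(\theta)=\{c\in C \mid \theta\in\sigma(c)\},\qquad X(\theta)=[C(\theta)/T].
\]
Thus $C(\theta)$ is the semistable locus:
over an affine \'etale chart of $X$, it is the union of the open sets
$\Spec R[1/g]$ with $g$ homogeneous of degree a positive multiple of $\theta$.

Each $\sigma(c)$ is spanned by some of the finitely many degrees of the generators
of $R$, so only finitely many cones occur.
We may therefore fix finitely many linear hyperplanes in $M_\QQ$, the \emph{walls},
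such that each $\sigma(c)$ is an intersection of closed half-spaces bounded by walls.
The walls cut $M_\QQ$ into open \emph{chambers}.

\begin{lemma}
\label{l-git}
If $\theta$ lies in a chamber and $C(\theta)$ is smooth and non-empty,
then $X(\theta)$ is a model and $X(\theta)\to X$ is birational.
\end{lemma}
\begin{proof}
For $c\in C(\theta)$, the cone $\sigma(c)$ contains the whole chamber,
so it spans $M_\QQ$.
Hence, over an affine \'etale chart $V$ of $X$, all semistable points have finite
stabilizer in $T$, and so all of them are stable.
The action on the stable locus is proper, with geometric quotient
$\Proj\bigoplus_{d\geq0} R_{d\theta}$ \cite[Theorem~1.10, Corollary~2.5]{git}.
This quotient is projective over $V$ because $R_0=\OO_X$.
So $X(\theta)$ is a smooth, proper Deligne--Mumford stack.
Finally, both $X$ and $X(\theta)$ are dense open substacks of the integral stack $[C/T]$.
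\end{proof}

\begin{definition}
\label{d-center}
A \emph{weighted center} with weights $\leq w$ on a smooth stack is a sequence of
ideals $I=(I_n)_{n\in\ZZ}$ of the following form.
The stack is covered by smooth charts $V$, each with a smooth morphism
$(x_1,\dots,x_p)\colon V\to\Aff^p$, $p\geq1$, and integers $1\leq a_i\leq w$,
such that
\begin{equation}
\label{eq-center}
I_n\OO_V=\bigl(x_1^{\alpha_1}\cdots x_p^{\alpha_p} \bigm|
a_1\alpha_1+\dots+a_p\alpha_p\geq n\bigr)\qquad\text{for all } n.
\end{equation}
The $x_i$ may be units, so the constant sequence $I_n=\OO$ is allowed.
\end{definition}

A weighted center $I$ on a model $X$ defines a cobordism
$\Spec_X\bigoplus_{n\in\ZZ}I_nt^n$ with $M=\ZZ$.
It is smooth, since over a chart it is smooth over the affine space with
coordinates $t^{-1}$ and $x_it^{a_i}$.
The \emph{weighted blow-up} $\Bl_IX$ is the model $X(1)$.
If all weights are $1$, this is the ordinary blow-up in a smooth center.
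If $I_n=\OO(-\lceil n/w\rceil E)$ for $n\geq0$, with $E$ a smooth divisor,
it is the usual quotient presentation of the $w$-th root stack along $E$.

\begin{proposition}[Wall crossing]
\label{p-wall}
Let $C=\Spec_XR$ be a cobordism.
Let $\theta$ lie on exactly one wall $\{\lambda=0\}$, where $\lambda\colon M\to\ZZ$,
and let $\theta_\pm$ lie in the two adjacent chambers, with $\pm\lambda(\theta_\pm)>0$.
Assume that $C(\theta)$ is smooth and that both $C(\theta_\pm)$ are non-empty.
Let $J^\pm_n\subset R$ be the ideal generated by the $R_m$ with $\pm\lambda(m)\geq n$.
Then $J^\pm$ descends to a weighted center on the model $X(\theta_\mp)$, and
\[
\Bl_{J^+}X(\theta_-)\cong\Bl_{J^-}X(\theta_+)\qquad\text{over } X.
\]
\end{proposition}
\begin{proof}
By the choice of walls, $\sigma(c)$ contains $\theta_\pm$ if and only if it contains
$\theta$ and some $m$ with $\pm\lambda(m)>0$. That is,
\begin{equation}
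\label{eq-sides}
C(\theta_\pm)=C(\theta)\setminus V(J_1^\pm).
\end{equation}
In particular, the $X(\theta_\pm)$ are models by Lemma~\ref{l-git}.

Next we show that $J^+$ is a weighted center on $C(\theta)$.
Being homogeneous, it then descends to one on $X(\theta_-)$.
The case of $J^-$ is symmetric.
Work on a chart $\Spec A$ with $A=R[1/g]$ as above, and give $A$ the
$\ZZ$-grading defined by $\lambda$.
Since $g$ has degree $0$, the ideal $J^+_n$ is generated by $A_{\geq n}$.
Outside $V(J_1^+)$ all these ideals are trivial,
so consider a closed point $c\in V(J^+_1)$, with ideal $\mathfrak p$.
The closure of its $\Gm$-orbit contains the fixed point $c_0$ with maximal ideal
\[
\mathfrak m=(\mathfrak p\cap A_0)\oplus\bigoplus_{d\neq0}A_d.
\]
Lift a basis of $\mathfrak m/\mathfrak m^2$ to homogeneous elements $x_1,\dots,x_N$.
Let $x_1,\dots,x_p$ be those of positive degree, let $a_1,\dots,a_p$ be their degrees,
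and let $K_n\subset J^+_n$ be the ideal on the right of \eqref{eq-center}.
For every $l$, the graded map $A_0[x_1,\dots,x_N]\to A/\mathfrak m^l$ is surjective,
so $A_d\subset K_d+\mathfrak m^l$.
By Krull's intersection theorem, $A_d$ maps into $K_dA_{\mathfrak m}$.

Choose finitely many homogeneous generators $f_j$ of the $k$-algebra $A$.
The locus where $f_j\in K_{\deg f_j}$ for all $j$, and where $(x_1,\dots,x_p)$ is
smooth, is open and $\Gm$-invariant.
It contains $c_0$, and therefore $c$.
On this locus $J^+_n=K_n$ for all $n$, because $K_dK_e\subset K_{d+e}$.
Also $p\geq1$, since $V(J_1^+)$ is nowhere dense by \eqref{eq-sides}.
So $J^+$ is a weighted center.

It remains to compare the blow-ups.
Write $\lambda(f)=\lambda(m)$ for a local section $f$ of $R_m$.
The subalgebra $R^\pm=\bigoplus_nJ^\pm_nt^n$ of $R[t,t^{-1}]$ is generated by $t^{-1}$
and the elements $ft^{\max(\pm\lambda(f),0)}$ with $f$ homogeneous.
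Hence the $\OO_X$-algebra automorphism
\begin{equation}
\label{eq-shear}
ft^n\mapsto ft^{n-\lambda(f)}
\end{equation}
of $R[t,t^{-1}]$ takes $R^+$ onto $R^-$.
It is compatible with the automorphism $(m,n)\mapsto(m,n-\lambda(m))$ of the
grading group $M\oplus\ZZ$.
By \eqref{eq-sides}, the stack $\Bl_{J^+}X(\theta_-)$ is the quotient by $T\times\Gm$
of the locus in $\Spec_XR^+$ where some product
\[
g\cdot f_-\cdot f_+t^{\lambda(f_+)},\qquad
\deg g\in\QQ_{>0}\theta,\quad \lambda(f_-)<0<\lambda(f_+),
\]
does not vanish.
The map \eqref{eq-shear} takes these products to the products
$g\cdot f_-t^{-\lambda(f_-)}\cdot f_+$,
which define $\Bl_{J^-}X(\theta_+)$ in the same way.
\end{proof}

We now come to the key step.

\begin{proposition}[Reduction of weights]
\label{p-weights}
For every weighted center $I$ on a model $X$, we have $\Bl_IX\sim X$.
\end{proposition}
\begin{proof}
We use induction on a bound $w$ for the weights, for all models at once.
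The case $w=1$ is clear, so let $w\geq2$.
Let $R\subset\OO_X[t^{\pm1},u^{\pm1}]$ be the subalgebra generated by
$t^{-1}$, $u^{-1}$ and $I_nt^nu$ for $n\geq1$.
Over a chart as in Definition~\ref{d-center}, it is the pull-back from $\Aff^p$ of the
polynomial ring on the variables in the following table.
The last row lists the values of the linear form $\lambda_j(m_1,m_2)=m_1-jm_2$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & y_i=x_it^{a_i}u & t^{-1} & u^{-1}\\
\hline
\text{degree} & (a_i,1) & (-1,0) & (0,-1)\\
\lambda_j & a_i-j & -1 & j
\end{array}
\]
So $C=\Spec_XR$ is a smooth cobordism with $M=\ZZ^2$.
Every $C(\theta)$ is non-empty, since the degrees span $\QQ^2$ as a cone.
As walls we take the two axes and the lines $\lambda_j=0$ for $1\leq j\leq w$.
Put $X_j=X(j+\frac12,1)$ for $0\leq j\leq w$.

The locus $C(\frac12,1)$ is where $t^{-1}$ and some $y_i$ are non-zero,
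and inverting $t^{-1}$ turns $R$ into $\OO_X[u^{-1},I_1u][t^{\pm1}]$.
Hence $X_0$ is the ordinary blow-up of $X$ in the smooth center $V(I_1)$.
Similarly, $C(w+\frac12,1)$ is where $u^{-1}$ and some $y_i$ are non-zero,
and inverting $u^{-1}$ turns $R$ into $(\bigoplus_n I_nt^n)[u^{\pm1}]$.
Hence $X_w=\Bl_IX$.

For $1\leq j\leq w$, Proposition~\ref{p-wall} with $\theta=(j,1)$ and
$\lambda=\lambda_j$ gives
\[
\Bl_{J^+}X_{j-1}\cong\Bl_{J^-}X_j.
\]
Locally, $R$ is spanned over $\OO_X$ by the monomials in the variables of the table.
So $J^\pm$ has the form \eqref{eq-center} in the variables with $\pm\lambda_j>0$,
with weights $|\lambda_j|$.
All these weights are at most $w-1$, except for that of $u^{-1}$ when $j=w$.
In that case $u^{-1}$ is the only variable with $\lambda_j>0$,
so $\Bl_{J^+}X_{w-1}$ is the $w$-th root stack along the smooth divisor $u^{-1}=0$.
By induction, $X_{j-1}\sim X_j$ for each $j$, and thus
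$X\sim X_0\sim X_w=\Bl_IX$.
\end{proof}

\section{The weak factorization theorem}
\label{s-weak}
In this section, we prove Theorem~\ref{t-factor}.
First we compare two quotients of a possibly singular cobordism.

\begin{proposition}
\label{p-cobordism}
Let $C=\Spec_XR$ be a cobordism, and let $Q_0,Q_1\subset C$ be invariant open substacks.
Assume, for $i=0,1$, that $[Q_i/T]$ is a model and that there is a full-dimensional
cone $\sigma_i\subset M_\QQ$ contained in $\sigma(c)$ for all $c\in Q_i$.
Then $[Q_0/T]\sim[Q_1/T]$.
\end{proposition}
\begin{proof}
Applying \ref{P-res} to $[C/T]$ gives a homogeneous ideal $\mathfrak a\subset R$
with smooth blow-up, which is trivial on $Q_0$, $Q_1$ and $X\times T$.
Then
\[
C'=\Spec_X\bigoplus_{d\geq0}\mathfrak a^dz^d
\]
is a cobordism for the lattice $M\oplus\ZZ$, and contains $Q_i\times\Gm$ as an open
substack. Denote its quotients by $X'(\theta)$.
For $\theta\in M_\QQ\times\{1\}$, the locus $C'(\theta)$ lies in
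$C'\setminus V(\mathfrak az)$, which is a $\Gm$-torsor over the blow-up.
Hence $C'(\theta)$ is smooth.

Let $\mathfrak a$ be generated in degrees $m_1,\dots,m_l$.
The cone of any point of $Q_i\times\Gm$ contains $\sigma_i\times\{0\}$ and
one of the $(m_j,1)$.
So $Q_i\times\Gm\subset C'(\theta_i)$ for all
\[
\theta_i\in\Bigl(\,\bigcap_j(m_j+\sigma_i)\Bigr)\times\{1\}.
\]
As $\sigma_i$ is full-dimensional, this intersection has non-empty interior.
Choose $\theta_0$ and $\theta_1$ general, so that they lie in chambers and the segment
between them crosses the walls one at a time.
Then $[Q_i/T]$ is open in the model $X'(\theta_i)$.
It is also proper, so the two are equal.
For $\theta$ on the segment, $C'(\theta)$ contains the non-empty set
$C'(\theta_0)\cap C'(\theta_1)$ by convexity.
Propositions~\ref{p-wall} and~\ref{p-weights} therefore apply at each wall,
and give $X'(\theta_0)\sim X'(\theta_1)$.
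\end{proof}

The next lemma is what lets us treat non-representable morphisms by torus quotients.

\begin{lemma}
\label{l-faithful}
Let $f\colon Z\to X$ be a morphism of models which is an open immersion on the
complement of a simple normal crossings divisor $D_1+\dots+D_r$.
Let $V\to X$ be an affine \'etale chart.
Then the stabilizers of $Z_V=Z\times_XV$ act faithfully on the fibers of
$\bigoplus_i\OO(-D_i)$.
\end{lemma}
\begin{proof}
We may check this at a closed point after extending $k$ to its algebraic closure.
By \ref{P-coarse}, we may replace $Z_V$ by $[W/\Gamma]$, where $W$ is smooth and
$\Gamma$ fixes the point $q$ in question.
Suppose that $\gamma\in\Gamma$ acts trivially on the fibers,
and so on the conormal line of each $D_i$ through $q$.
By averaging, these $D_i$ have $\gamma$-invariant local equations.
Complete them to a system of parameters at $q$ consisting of eigenvectors of $\gamma$.
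Near $q$, the fixed locus of $\gamma$ is cut out by the non-invariant parameters,
so it is not contained in $\bigcup D_i$.
But $Z_V$ is a scheme outside $\bigcup D_i$, so $\gamma=1$.
\end{proof}

\begin{proposition}
\label{p-morphism}
Let $f\colon Z\to X$ be as in Lemma~\ref{l-faithful},
and assume that $Z_\cs$ and $X_\cs$ are projective.
Then $Z\sim X$.
\end{proposition}
\begin{proof}
Let $H$ be a very ample effective divisor on $Z_\cs$, and let $G$ be an effective
Cartier divisor on $X_\cs$ containing the scheme-theoretic image of $H$.
Then $f_\cs^*G-H$ is effective and its negative is $f_\cs$-ample.
Let $D_0$ be its pull-back to $Z$.
Put $M=\ZZ^{r+1}$, with basis $e_0,\dots,e_r$, and consider the $T$-torsor
\[
P=\Spec_Z\bigoplus_{m\in M}L_m\chi^m,\qquad L_m=\OO_Z(-m_0D_0-\dots-m_rD_r).
\]
We will embed $P$ in a cobordism over $X$.

Relative ampleness is an open condition.
So by \ref{P-coarse}, every rational vector close to $e_0$ has a positive multiple
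$h\in M$ such that $L_h$ is the pull-back of an $f_\cs$-very ample line bundle.
Choose a basis $B$ of $M_\QQ$ consisting of such vectors $h$,
with all coordinates positive.

Let $V\to X$ be an \'etale surjection with $V$ affine, and let $h\in B$.
The morphism $Z_V\to Z_\cs\times_{X_\cs}V$ is proper and quasi-finite.
So $L_h$ is generated on $Z_V$ by finitely many sections $g$ whose non-vanishing loci
$Z_g$ are proper and quasi-finite over affine schemes.
Each $Z_g$ has affine coarse space, and its preimage $P_g\subset P_V$ is affine over it.
Hence quasi-coherent sheaves on $P_g$ have no higher cohomology.
By Lemma~\ref{l-faithful}, $P_g$ is an algebraic space,
so it is an affine scheme by Serre's criterion \cite[III.2.5]{knutson}.
Its coordinate ring is the finitely generated $k$-algebra
\[
\Gamma(P_g,\OO)=\Bigl(\,\bigoplus_{m\in M}\Gamma(Z_V,L_m)\chi^m\Bigr)
\bigl[(g\chi^h)^{-1}\bigr].
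\]
Since $h$ has positive coordinates, this ring is generated by $(g\chi^h)^{-1}$ and the
summands with $m$ in a finite subset $F\subset\NN^{r+1}$.
Choose one $F\supset B$ which works for all of the finitely many pairs $(h,g)$.

For $m\in F$, the sheaf $f_*L_m$ is an ideal in $f_*\OO_Z=\OO_X$.
Let $R\subset\OO_X[M]$ be the subalgebra generated by the $\chi^{-e_i}$ and the
$(f_*L_m)\chi^m$ with $m\in F$.
Then $C=\Spec_XR$ is a cobordism, in which $X\times T$ is the locus where no
$\chi^{-e_i}$ vanishes.
As the $D_i$ are effective, $R$ is also a subalgebra of $\bigoplus_m(f_*L_m)\chi^m$.
This gives an equivariant morphism $P\to C$ over $X$.
Over $V$, the preimage of the locus $g\chi^h\neq0$ is $P_g$,
and $P_g$ maps isomorphically onto this locus by the choice of $F$.
The $P_g$ cover $P_V$, so $P\to C$ is an open immersion.

Now $\sigma(c)$ contains $B$ for $c\in P$, and contains all $-e_i$ for $c\in X\times T$.
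Proposition~\ref{p-cobordism} gives $Z=[P/T]\sim[(X\times T)/T]=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-factor}]
Let $X$ and $Y$ be models with a common dense open substack $U$.
By \ref{P-chow}, we may assume, after shrinking $U$, that $X_\cs$ and $Y_\cs$ are projective.
The diagonal of $U$ is finite.
So the normalization of $X\times Y$ in $U$ is finite over $X\times Y$ and contains $U$
as a dense open substack.
Applying \ref{P-res} to it gives a model $Z\supset U$, with a representable projective
morphism to $X\times Y$, such that $Z\setminus U$ is a simple normal crossings divisor.
By \ref{P-chow}, $Z_\cs$ is projective.
Both $Z\to X$ and $Z\to Y$ now factor by Proposition~\ref{p-morphism}.
\end{proof}

\section{The Bittner presentation}
\label{s-bittner}
In this section, we construct the inverse of $\varphi$.
We need the following well-known fact.

\begin{lemma}
\label{l-model}
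Every integral Deligne--Mumford stack $S$ is birational to a model.
\end{lemma}
\begin{proof}
An \'etale morphism from a non-empty affine scheme to $S$ is finite, of some degree
$d\geq1$, over a dense open $U\subset S$.
The orderings of its fibers form a torsor $V\to U$ under the symmetric group
$\mathfrak S_d$, and $V$ is a reduced quasi-affine scheme.
Choose an equivariant projective compactification $\overline V$ of $V$
and apply \ref{P-res} to $[\overline V/\mathfrak S_d]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
It suffices to attach to each isomorphism class of Deligne--Mumford stacks $S$ an element
$\psi(S)\in\K_0(\DM^\smpr_k)$ such that
\begin{enumerate}
\item\label{it-add} $\psi(S)=\psi(Z)+\psi(S\setminus Z)$ for every closed substack $Z\subset S$;
\item\label{it-sp} $\psi(S)=\cl S$ if $S$ is smooth and proper;
\item\label{it-sec} $\varphi(\psi(S))=\{S\}$.
\end{enumerate}
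We start with $\psi(\emptyset)=0$.
Let $n\geq0$, and assume that $\psi$ has been defined, with these properties,
in dimension less than $n$.

Let $\dim S\leq n$.
Apply Lemma~\ref{l-model} to the $n$-dimensional components of $S_\red$.
We get an open substack $U\subset S_\red$, empty or of pure dimension $n$,
with $\dim(S\setminus U)<n$, and a dense open immersion of $U$ into a smooth,
proper Deligne--Mumford stack $X$.
Put
\begin{equation}
\label{eq-psi}
\psi(S)=\cl X-\psi(X\setminus U)+\psi(S\setminus U),
\end{equation}
where the complements carry the reduced structure.
If $\dim S<n$, then $U$ and $X$ are empty, and we recover the old value by \ref{it-add}.

We check that \eqref{eq-psi} does not depend on $(U,X)$.
Replacing $U$ by a dense open $U'$ adds $\psi(U\setminus U')$ to both
$\psi(X\setminus U)$ and $\psi(S\setminus U)$, so we may shrink $U$ freely.
By Theorem~\ref{t-factor}, applied to each component, it is then enough to compare $X$
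with a stacky blow-up $\widetilde X$ in a smooth center $Z$ disjoint from $U$.
The center $Z$ and the exceptional divisor $E$ are smooth and proper of dimension less
than $n$, and $\widetilde X\setminus E\cong X\setminus Z$.
So the induction hypothesis and \eqref{eq-blow-up} give
\[
\psi(\widetilde X\setminus U)-\psi(X\setminus U)=\cl E-\cl Z=\cl{\widetilde X}-\cl X,
\]
as required.

To prove \ref{it-add}, shrink $U$ until each of its components is either contained in $Z$
or disjoint from it.
Then $(U,X)$ is the disjoint union of a pair for $Z$ and a pair for $S\setminus Z$.
Each of the three terms in \eqref{eq-psi} splits accordingly, the last two by induction.
For \ref{it-sp}, take both $U$ and $X$ to be the union of the $n$-dimensional components of $S$.
Finally, $\varphi$ takes \eqref{eq-psi} to
$\{X\}-\{X\setminus U\}+\{S\setminus U\}=\{S\}$, which is \ref{it-sec}.
\end{proof}

\end{document}
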